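\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\d}{\partial}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}

\title[Nonumbilical free boundary disks]{Nonumbilical constant mean curvature disks\\ with free boundary in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n\geq 3$ the unit ball in $\R^{n+1}$ contains embedded free boundary hypersurfaces of constant mean curvature which are diffeomorphic to the $n$-disk but are not umbilical. Thus Nitsche's uniqueness theorem holds only for surfaces.
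\end{abstract}

\maketitle

\section{Introduction}

For surfaces of constant mean curvature, trivial topology forces trivial geometry. Hopf \cite{Hopf} showed in 1951 that an immersed sphere of constant mean curvature in $\R^3$ is round, and Almgren \cite{Alm} that a minimal sphere in $\S^3$ is an equator. Nitsche \cite{Nit} found the counterpart for surfaces with boundary: a constant mean curvature disk with free boundary in the ball $B^3$ is a spherical cap or an equatorial disk. Ros and Souam \cite{RS} extended this to capillary disks in space forms, and Fraser and Schoen \cite{FS} to minimal disks of any codimension. The theorems of Hopf and Almgren fail in higher dimensions, by the work of Hsiang, Teng, and Yu \cite{HTY}, and Hsiang \cite{Hs83} respectively. We prove that Nitsche's theorem fails in every higher dimension, even among embedded hypersurfaces:

\begin{thm}\label{thm:main}
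For every $n\geq 3$ there is a nonempty open interval of numbers $H>0$ for each of which $B^{n+1}$ contains a smooth embedded $n$-disk $M$, with constant mean curvature $H$ and free boundary on $\S^n$, that is neither a spherical cap nor an equatorial disk.
\end{thm}

An \emph{$n$-disk} is a manifold diffeomorphic to $B^n$, and $M$ has \emph{free boundary} if it meets $\S^n$ orthogonally, and precisely along $\d M$. To our knowledge no such examples were known in any dimension. The existing substitutes for Nitsche's theorem in higher dimensions impose geometric conditions in place of the topological one. Wang and Xia \cite{WX} assume stability. Ghomi and Xiong \cite{GX} assume nonnegative sectional curvature, from which they deduce that $M$ is an embedded convex disk, and then that it is umbilical. By Theorem \ref{thm:main}, being an embedded disk is not enough for that last step. This contrasts with the case of surfaces, where topological uniqueness theorems have recently been proved for embedded free boundary minimal annuli (see \cite{PZ}), and for disks bounded by a circle \cite{Esp,MN}. The theorem of Ros and Souam does not extend either:

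\begin{cor}\label{cor:cap}
Let $n\geq 3$. Nonumbilical embedded $n$-disks of constant mean curvature, which meet the boundary at any given constant angle close to $\pi/2$, exist in $B^{n+1}$ and in all sufficiently small geodesic balls of $\S^{n+1}$ and $\mathbf{H}^{n+1}$.
\end{cor}

The idea of the proof is to cancel a handle. First we construct a family of free boundary tubes $T\simeq\S^{n-2}\times B^2$ of constant mean curvature (Section \ref{sec:tube}). One of them touches a spherical cap $C$, of the same mean curvature, along a sphere $\S^{n-2}\subset\S^n$ which carries the topology of $T$ (Section \ref{sec:cap}). Both pieces are nondegenerate modulo their common symmetries (Section \ref{sec:nondeg}). Next we pull them slightly apart and join them by the product of $\S^{n-2}$ with half of a small catenoid, which produces a disk (Section \ref{sec:neck}). Finally we perturb this disk to make its mean curvature constant (Sections \ref{sec:linear}, \ref{sec:proof}).

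The equation of the tubes goes back to Hsiang \cite{Hs82}, and its minimal solutions with free boundary were studied by Freidin, Gulian, and McGrath \cite{FGM}. The use of Green's functions to attach catenoidal necks is due to earlier authors; see \cite{MPP,BP,Kap}, and \cite{FPZ,KW} for half-catenoids on the boundary of a ball. We prove the gluing result that we need from the linear theory of elliptic boundary problems \cite{ADN,GT}. The following notes indicate the scope of the construction.

\begin{note}
The examples in \cite{HTY,Hs83} come from ordinary differential equations, but no such reduction can give Theorem \ref{thm:main}. Suppose that a compact group of isometries acts on a disk $M$ with orbits of codimension one. Then $M$ retracts to an orbit, which must be a point. So $M$ is a hypersurface of revolution which meets its axis, and is umbilical if its mean curvature is constant. Our examples are invariant under $O(n-1)\times\mathbf{Z}_2$, whose orbits have codimension two.
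\end{note}

\begin{note}
For $n=2$ the tube consists of two caps, which can be rotated independently. So it is degenerate, and the construction breaks down, as Nitsche's theorem requires.
\end{note}

\begin{note}
We do not settle the minimal case. Two free boundary minimal hypersurfaces in a ball always intersect \cite{FL}, so they cannot be pulled apart. The mean curvatures that we obtain lie between $n/\sqrt{2n-2}$ and $n/\sqrt{n-1}$.
\end{note}

\section{Preliminaries: The Half-Space Model}\label{sec:prelim}

\subsection{Basic terminology}
Throughout, $n\geq 3$ and $k:=n-2$. We write points of $\R^{n+1}$ as $x=(u,v)\in\R^{n-1}\times\R^2$, and let $e$ be the unit vector of the $v_1$-axis. A hypersurface or function is \emph{invariant} if it is preserved by the action of $O(n-1)$ on $u$ and by the reflection $v_2\mapsto -v_2$. Hypersurfaces are oriented by a unit normal $\nu$. The shape operator is $A=d\nu$, and the mean curvature is its trace. The outward conormal along the boundary is denoted by $\eta$.

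\subsection{Jacobi fields}
Let $M\subset B^{n+1}$ have constant mean curvature $H$ and free boundary. A normal variation with speed $w$ changes the mean curvature at the rate $-\J w$, where $\J:=\Delta+|A|^2$. A \emph{Jacobi field} is a function $w$ with
$$
\J w=0\ \text{ on } M,\qquad \d_\eta w=w\ \text{ on }\d M.
$$
The second equation is the linearized free boundary condition. In particular, normal components of infinitesimal rotations about the origin are Jacobi fields. An invariant $M$ is \emph{nondegenerate} if it has no nonzero invariant Jacobi field. Dilating any hypersurface of constant mean curvature $H$ shows that
\begin{equation}\label{eq:sigma}
\J\sigma=-H,\qquad\text{where }\sigma:=-\langle x,\nu\rangle .
\end{equation}

\subsection{Inversion}\label{subsec:inversion}
The inversion $I(x):=-e+2(x+e)/|x+e|^2$ commutes with the above symmetries and exchanges $B^{n+1}\setminus\{-e\}$ with the half-space $\R^{n+1}_+:=\{v_1\geq0\}$. Its conformal factor is $\lambda:=2/|x+e|^2$. Let $X\colon M\to\R^{n+1}_+$ be an immersion with mean curvature $H_X$. Then $I\circ X$ has mean curvature $H$ if and only if
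\begin{equation}\label{eq:E}
\E(X):=H_X+n\langle\nabla\log\lambda,\nu\rangle-H\lambda=0 .
\end{equation}
It has free boundary if and only if $X$ meets $\d\R^{n+1}_+$ orthogonally. Assume that this is so, in which case $\d_\eta X=-e$. Call a vector field $V$ along $X$ \emph{admissible} if, along $\d M$, $V$ is orthogonal to $e$ and $\d_\eta V$ is parallel to $e$.

\begin{lem}\label{lem:admissible}
The normal $\nu$ is admissible. If $V$ is admissible, $\d_\eta w=0$, and $X+wV$ is an immersion, then $X+wV$ meets $\d\R^{n+1}_+$ orthogonally along $\d M$.
\end{lem}
\begin{proof}
Differentiating $\langle\nu,e\rangle=0$ along $\d M$ shows that $\eta$ is a principal direction, which gives the first claim. For the second, note that $X+wV$ maps $\d M$ into $\d\R^{n+1}_+$, and that $\d_\eta(X+wV)$ is parallel to $e$.
\end{proof}

Thus the free boundary condition becomes the linear \emph{Neumann condition} $\d_\eta w=0$. Set
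$$
\LL w:=-\frac{d}{d\epsilon}\Big|_{\epsilon=0}\E(X+\epsilon w\nu).
$$
If $X$ is invariant, then $\LL$ acts on invariant functions, and differs from $\Delta-1$ by terms of lower order. So with the Neumann condition it is Fredholm of index zero on invariant functions, in both H\"older and Sobolev spaces. If moreover $\E(X)=0$, then $\LL w=\lambda\J(\lambda w)$, where $\J$ belongs to $I\circ X$. Since $\d_\eta\log\lambda=\lambda$, the kernel of $\LL$ corresponds to Jacobi fields under $w\mapsto\lambda w$. Hence $\LL$ is invertible when $I\circ X$ is nondegenerate.

\section{The Tube $T$}\label{sec:tube}

A unit speed curve $(r(t),y(t))$ in the first quadrant generates the hypersurface $|u|=r$, $|v|=y$. Write $(r',y')=(\cos\vartheta,\sin\vartheta)$, and take the normal $(-\sin\vartheta,\cos\vartheta)$. The principal curvatures are $\kappa$, $a$, and $-b$, the last with multiplicity $k$, where
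$$
\kappa:=-\vartheta',\qquad a:=\frac{\cos\vartheta}{y},\qquad b:=\frac{\sin\vartheta}{r}.
$$
For $h\geq 0$ we consider the solution of
\begin{equation}\label{eq:ode}
\kappa+a-kb=h,\qquad r(0)=1,\quad y(0)=0,\quad\vartheta(0)=\pi/2 .
\end{equation}
It satisfies
\begin{equation}\label{eq:flux}
(y\cos\vartheta)'=(h+kb)\,yy' .
\end{equation}
To see that it exists, regard $c=\cos\vartheta$ and $r$ as functions of $y$. Then \eqref{eq:ode} reads
$$
c(y)=\frac1y\int_0^y\Big(h+\frac{k\sqrt{1-c^2}}{r}\Big)\tilde y\,d\tilde y,\qquad r(y)=1+\int_0^y\frac{c}{\sqrt{1-c^2}}\,d\tilde y,
$$
which the contraction principle solves for small $y$. By elliptic regularity the resulting hypersurface is smooth, and depends smoothly on $h$. The solution continues as long as $r$ and $y$ stay away from zero.

Write $(r,y)=R(\cos\theta,\sin\theta)$ and set $\alpha:=\vartheta-\theta$. Then $\alpha(0)=\pi/2$, and
\begin{equation}\label{eq:polar}
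\begin{gathered}
R'=\cos\alpha,\qquad R\theta'=\sin\alpha,\\
R\alpha'=(\cot\theta-k\tan\theta)\cos\alpha-n\sin\alpha-hR .
\end{gathered}
\end{equation}
As long as $\alpha>0$, the angle $\theta$ increases, and so $\vartheta>0$. Then \eqref{eq:flux} shows that $y\cos\vartheta$ increases. So for $t>0$, up to and including the first zero of $\alpha$, we have
\begin{equation}\label{eq:angles}
0\leq\alpha<\vartheta<\pi/2,\qquad y\cos\vartheta\geq hy^2/2 .
\end{equation}

\begin{lem}\label{lem:tube}
For $h>0$ the function $\alpha$ has a first zero $\ell$, which depends smoothly on $h$. Furthermore $0<\kappa(\ell)<a(\ell)$.
\end{lem}
\begin{proof}
Suppose that $\alpha$ never vanishes. By \eqref{eq:angles}, $y\leq 2/h$, and since $\theta$ increases, $R=y/\sin\theta$ is bounded. As $r$ and $y$ both increase, the curve has finite length and ends in the open quadrant. But then it can be continued, a contradiction.

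We have $\sigma=R\sin\alpha$ and $\sigma'=-\kappa R\cos\alpha$. If $\sigma'(\ell)=0$, then $\sigma''(\ell)=-h<0$ by \eqref{eq:sigma}, which is impossible as $\sigma>0$ on $[0,\ell)$. So $\sigma'(\ell)<0$. Hence $\kappa(\ell)>0$, and $\ell$ is smooth in $h$.

Next, $a'=(\kappa-a)y'/y$ and $b'=-(\kappa+b)r'/r$. Together with \eqref{eq:ode} these give
$$
\big(y^2(a-\kappa)\big)'=k\,y^2(\kappa+b)\frac{r'}{r},\qquad
\big(r^{k+1}(\kappa+b)\big)'=r^{k+1}(a-\kappa)\frac{y'}{y}.
$$
At $t=0$ we have $a=\kappa=(h+k)/2$ and $b=1$. Since $r',y'>0$ on $(0,\ell]$, it follows that $a-\kappa$ and $\kappa+b$ are both positive there.
\end{proof}

Let the \emph{tube} $T_h$ be the hypersurface generated by the curve on $[0,\ell]$, rescaled by $1/R(\ell)$. By \eqref{eq:polar} and \eqref{eq:angles}, $R$, $\theta$, and $y$ are strictly increasing. So $T_h$ is an embedded copy of $\S^{n-2}\times B^2$ in $B^{n+1}$. It has free boundary because $\alpha(\ell)=0$, and its mean curvature is $H=H(h):=hR(\ell)$. With $\theta_T:=\theta(\ell)$, we have
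\begin{equation}\label{eq:coneT}
|v|\leq |x|\sin\theta_T\quad\text{on }T_h,\text{ with equality only on }\d T_h .
\end{equation}
Along $\d T_h$, after the rescaling, $a=\cot\theta_T$ and $b=\tan\theta_T$. So Lemma \ref{lem:tube} yields
\begin{equation}\label{eq:Hbounds}
\cot\theta_T-k\tan\theta_T<H<2\cot\theta_T-k\tan\theta_T .
\end{equation}

\begin{lem}\label{lem:limits}
As $h\to\infty$, $H\to\infty$ and $\theta_T\to0$. For small $h>0$, $\tan^2\theta_T>1/(k+1)$.
\end{lem}
\begin{proof}
Since $R(\ell)\geq1$, we have $H\geq h$ and $\sin\theta_T\leq 2/h$. Next take $h=0$, and fix a small $t_1>0$. As long as $\tan^2\theta\leq 1/(k+1)$, we have $\cot\theta-k\tan\theta\geq\tan\theta$. So by \eqref{eq:polar}, for $t\geq t_1$,
$$
R\alpha'\geq\tan\theta(t_1)\cos\alpha-n\sin\alpha,
$$
which keeps $\alpha$ above a positive constant. Since $R\leq 1+t$, it follows that $\theta'\geq c/(1+t)$ for some $c>0$. Thus $\tan^2\theta$ exceeds $1/(k+1)$ at a finite time, up to which $\alpha>0$. By continuity the same holds for small $h$.
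\end{proof}

\section{The Cap $C$}\label{sec:cap}

Define $\theta_C\in(0,\pi/2)$ by $n\tan\theta_C=H(h)$. Let $C_h$ be the part in $B^{n+1}$ of the sphere with center $e/\sin\theta_C$ and radius $\cot\theta_C$, oriented by the outward normal of that sphere. Then $C_h$ has free boundary, and the same mean curvature as $T_h$. Its boundary is $\S^n\cap\{v_1=\sin\theta_C\}$, and the sphere is inscribed in the cone over this set. So
\begin{equation}\label{eq:coneC}
v_1\geq|x|\sin\theta_C\quad\text{on }C_h .
\end{equation}

\begin{prop}\label{prop:touch}
There is $h_0>0$ such that $\theta_C=\theta_T=:\theta_0$ at $h_0$, and $\theta_C>\theta_T$ for $h>h_0$. Furthermore
\begin{equation}\label{eq:theta0}
\frac1{2k+2}<\tan^2\theta_0<\frac1{k+1}.
\end{equation}
The hypersurfaces $T_{h_0}$ and $C_{h_0}$ meet precisely along the $(n-2)$-sphere
$$
Z:=\{|u|=\cos\theta_0,\ v=(\sin\theta_0,0)\}.
$$
Their normals are opposite along $Z$, and the sum of their second fundamental forms is positive definite on the tangent directions orthogonal to $Z$.
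\end{prop}
\begin{proof}
By Lemma \ref{lem:limits}, $\theta_C>\theta_T$ for large $h$. Since $n+k=2k+2$, \eqref{eq:Hbounds} gives
$$
\cot\theta_T-(2k+2)\tan\theta_T<n(\tan\theta_C-\tan\theta_T)<2\cot\theta_T-(2k+2)\tan\theta_T .
$$
So $\theta_C<\theta_T$ for small $h$, again by Lemma \ref{lem:limits}. Let $h_0$ be the largest value with $\theta_C=\theta_T$. Then \eqref{eq:theta0} follows from the last display, and the intersection is $Z$ by \eqref{eq:coneT} and \eqref{eq:coneC}. At the point $(\omega\cos\theta_0,\sin\theta_0,0)$ of $Z$, where $|\omega|=1$, the normal of the tube is $(-\omega\sin\theta_0,\cos\theta_0,0)$, and that of the cap is its negative. The tangent directions orthogonal to $Z$ are spanned by $x$ and $\d/\d v_2$. These are principal directions of the tube, with curvatures $\kappa>0$ and $a>0$, while all curvatures of the cap are positive.
\end{proof}

\section{Nondegeneracy of $T$ and $C$}\label{sec:nondeg}

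\begin{prop}\label{prop:nondeg}
$T_{h_0}$ and $C_{h_0}$ are nondegenerate.
\end{prop}
\begin{proof}
Each hypersurface is generated by a unit speed curve $x(t)$, $0\leq t\leq\ell$, which runs from an axis to the unit circle (we now use $\ell$, $r$, $y$ for the rescaled curve). On functions of $t$ the operator $\J$ is
$$
\J w=\mu^{-1}(\mu w')'+|A|^2w .
$$
For the tube $\mu=r^ky$. For the cap $\mu=y^{n-1}$, where $y$ is the distance from the $v_1$-axis. In both cases $\mu(0)=0$, and $\sigma>0$ on $[0,\ell)$.

Expand an invariant Jacobi field in harmonics of degree $j$: on the circles $|v|=y$ for the tube, and on the parallel $(n-1)$-spheres for the cap. Each coefficient $w(t)$ is smooth, vanishes at $0$ if $j\geq1$, and satisfies
$$
\J w=Pw,\qquad w'(\ell)=w(\ell).
$$
Here $P=j^2/y^2$ for the tube, and $P=j(j+n-2)/y^2$ for the cap. For the cap $j\neq1$, because no nonzero linear function of $(u,v_2)$ is invariant. Suppose that $w\not\equiv0$.

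First we claim that $w$ has no zeros in $(0,\ell]$. Otherwise, after a change of sign, $w>0$ on an interval $(t_0,t_1)$, with $w(t_1)=0$, and either $t_0=0$ or $w(t_0)=0$. Then by \eqref{eq:sigma},
$$
0\geq\big[\mu(\sigma w'-w\sigma')\big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\mu w(P\sigma+H)\,dt>0,
$$
which is absurd.

Next let $\xi:=\langle x,x'\rangle$, which is positive on $(0,\ell]$. The normal component of the infinitesimal rotation of the $(u_1,v_1)$-plane is $\xi$ times a first harmonic on the parallels of the cap. On the tube it is $\xi$ times a product of first harmonics on $\S^{n-2}$ and $\S^1$. So
$$
\J\xi=P_1\xi,\qquad\xi'(\ell)=\xi(\ell),
$$
where $P_1=1/y^2+k/r^2$ for the tube, and $P_1=(n-1)/y^2$ for the cap. Consequently
$$
0=\big[\mu(\xi w'-w\xi')\big]_0^\ell=\int_0^\ell\mu\,\xi w\,(P-P_1)\,dt .
$$
This is a contradiction if $P-P_1$ has a strict sign. For the cap it does, since $j\neq1$. For the tube,
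$$
P-P_1=\frac{j^2-1}{y^2}-\frac{k}{r^2}
$$
is negative when $j\leq1$. It is positive when $j\geq2$, because $y^2/r^2\leq\tan^2\theta_0<1/(k+1)$ by \eqref{eq:theta0}.
\end{proof}

It follows that
\begin{equation}\label{eq:Hprime}
H'(h_0)\neq0 .
\end{equation}
Indeed, otherwise the normal velocity of the family $T_h$ at $h_0$ would be an invariant Jacobi field. It would be nonzero, since $T_h$ crosses $\{v=0\}$ orthogonally at $|u|=h/H(h)$.

\section{Joining $T$ and $C$ to Form a Disk $M_0$}\label{sec:neck}

From now on $h>h_0$ is close to $h_0$, and all constants are independent of $h$. Neither piece contains $-e$. So we may pass to the half-space, and set
$$
\Sigma_+:=I(C_h),\qquad\Sigma_-:=I(T_h).
$$
Both satisfy \eqref{eq:E} with $H=H(h)$. We keep the name $Z$ for the image of the contact set, which has the form $\{v=0,\ |u|=r_0\}$.

\subsection{Local coordinates}
Near $Z$, invariant hypersurfaces correspond to surfaces in the coordinates $(v,z)$, where $v_1\geq0$ and $z:=\pm(|u|-r_0)$. In these terms
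\begin{equation}\label{eq:local}
\E=(\text{mean curvature of the surface})+F(v,z,\nu),
\end{equation}
where $F$ is smooth. For $h=h_0$ the normals along $Z$ are parallel to $\d_z$, by symmetry and the boundary condition. Choose the sign of $z$ so that the normal of $\Sigma_\pm$ is $\mp\d_z$.

Near $Z$, then, $\Sigma_\pm$ is a graph $z=f_\pm(v)$ over a fixed small half-disk $|v|\leq2\rho_0$. The functions $f_\pm$ are even in $v_2$, and $\d_1f_\pm=0$ where $v_1=0$. So $\nabla f_\pm(0)=0$. At a point where two hypersurfaces have opposite normals, a conformal map multiplies the sum of their second fundamental forms by a positive factor. Hence, by Proposition \ref{prop:touch}, we may assume that the Hessian of $f_+-f_-$ is positive definite. Thus
\begin{equation}\label{eq:gap}
f_+-f_-\geq d:=f_+(0)-f_-(0).
\end{equation}
The normal of the tube points toward increasing $\theta$, and $\theta_C>\theta_T$. So $d>0$, and $d\to0$ as $h\to h_0$.

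Let $\rho:=|v|$ on these graphs, and $\rho:=2\rho_0$ on the rest of $\Sigma_\pm$. When we write $\phi=O(\rho^p)$, possibly with a factor depending on $h$, we mean that $\rho^j|\nabla^j\phi|$ obeys the stated bound for every $j$.

\subsection{Green's functions}
Let $\chi=\chi(\rho)$ be a cutoff function which is $1$ for $\rho\leq\rho_0$ and $0$ for $\rho\geq3\rho_0/2$. The field
$$
V_\pm:=\pm\chi\,\d_z-(1-\chi)\nu
$$
is admissible and transversal to $\Sigma_\pm$. Let $L_\pm w$ be the derivative of $\E$ at $\Sigma_\pm$ in the direction $wV_\pm$. Since $\E$ vanishes on $\Sigma_\pm$, we have $L_\pm w=\LL(-\langle V_\pm,\nu\rangle w)$, and $\langle V_\pm,\nu\rangle$ satisfies the Neumann condition. So by Proposition \ref{prop:nondeg} and continuity, $L_\pm$ is invertible on invariant functions with the Neumann condition, uniformly in $h$. For $\rho\leq\rho_0$,
\begin{equation}\label{eq:Lpm}
L_\pm=\Delta+O(\rho^2)\nabla^2+O(1)\nabla+O(1),
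\end{equation}
where $\Delta$ and $\nabla$ now refer to the flat coordinates $v$.

\begin{lem}\label{lem:green}
There are smooth invariant functions $\Gamma_\pm$ on $\Sigma_\pm\cap\{\rho>0\}$ which satisfy $L_\pm\Gamma_\pm=0$ and the Neumann condition. They are uniformly bounded, with their derivatives, for $\rho\geq\rho_0/2$. For $\rho\leq\rho_0$,
$$
\Gamma_\pm=\log\rho+\gamma_\pm+g_\pm,\qquad g_\pm=O(\rho^{1/2}),
$$
where $\gamma_\pm$ are uniformly bounded constants.
\end{lem}
\begin{proof}
We omit the subscripts. The function $\chi\log\rho$ satisfies the Neumann condition. By \eqref{eq:Lpm}, $L(\chi\log\rho)$, computed pointwise on $\{\rho>0\}$, is $O(1/\rho)$, and so is bounded in $L^{4/3}$. Solve $L\hat g=-L(\chi\log\rho)$ with the Neumann condition in $W^{2,4/3}$, and set $\Gamma:=\chi\log\rho+\hat g$. Near $\rho=0$, $\hat g$ is a function of two variables, so it is bounded in $\C^{0,1/2}$ by the Sobolev embedding. Let $\gamma:=\hat g(0)$ and $g:=\hat g-\gamma$. Then $|g|\leq C\rho^{1/2}$ and $Lg=O(1/\rho)$. Schauder estimates on rescaled half-annuli give the bounds for the derivatives.
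\end{proof}

\subsection{The neck}
Since $d$ is small and positive, there is a unique small $\tau>0$ with
\begin{equation}\label{eq:tau}
d=\tau\big(2\log(2/\tau)-\gamma_+-\gamma_-\big),
\end{equation}
and $\tau\to0$ as $h\to h_0$. Let $c(t):=\arccosh t-\log 2t$, which is $O(t^{-2})$ for $t\geq\cosh1$. Displace the part of $\Sigma_\pm$ where $\rho\geq\tau\cosh2$ by $U_\pm V_\pm$, where
$$
U_\pm:=\tau\Gamma_\pm+\tau\chi\,c(\rho/\tau).
$$
For $\rho\leq\rho_0$ the two displaced sheets are the graphs of
$$
f_\pm\pm U_\pm=z_0\pm\tau\arccosh(\rho/\tau)+E_\pm,\qquad E_\pm:=f_\pm-f_\pm(0)\pm\tau g_\pm .
$$
Here $z_0=f_\pm(0)\pm\tau(\gamma_\pm+\log(\tau/2))$ is the same for both signs, by \eqref{eq:tau}. Note that $E_\pm=O(\rho^{3/2})$ for $\rho\geq\tau$. Let $\zeta$ be a smooth function which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We join the sheets by the \emph{neck}
\begin{equation}\label{eq:neck}
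v=\rho(\cos\varphi,\sin\varphi),\qquad z=z_0+\tau s+\zeta(|s|)E_\pm(v),\qquad\rho:=\tau\cosh s,
\end{equation}
where $|\varphi|\leq\pi/2$, $\rho\leq\rho_0$, and $\pm$ is the sign of $s$. The neck coincides with the sheets for $|s|\geq2$. Its normal which points away from the $z$-axis at $s=0$ agrees with their normals.

This yields a smooth invariant oriented immersion $X\colon M_0\to\R^{n+1}_+$. It meets $\d\R^{n+1}_+$ orthogonally, by Lemma \ref{lem:admissible} and because $\d_1E_\pm=0$ where $v_1=0$. On the neck, the Neumann condition reads $w_\varphi=0$ at $\varphi=\pm\pi/2$, and invariant functions are even in $\varphi$.

\begin{lem}\label{lem:disk}
$M_0$ is diffeomorphic to $B^n$.
\end{lem}
\begin{proof}
The quotient of $\Sigma_+$ by $O(n-1)$ is a half-disk, whose diameter comes from $\{u=0\}$. The quotient of $\Sigma_-$ is a disk, and $u\neq0$ on $\Sigma_-$. The quotient of $M_0$ is the boundary connected sum of these two, formed at the midpoint of the semicircle. So it is diffeomorphic to the half-disk, by a map which is the identity near the diameter. Away from $\{u=0\}$, both $M_0$ and $\Sigma_+$ are products of their quotients with $\S^{n-2}$. Hence this map lifts to a diffeomorphism $M_0\to\Sigma_+$.
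\end{proof}

\subsection{The error}
For invariant functions on $M_0$, let $\|\cdot\|_j$ be the $\C^{j,1/2}$ norm. It is computed in the coordinates $(s,\varphi)$ on the neck, as a supremum over patches of unit size, and in the metric of $\Sigma_\pm$ where $\rho\geq\rho_0/2$.

\begin{lem}\label{lem:error}
$\|\rho^2\E(X)\|_0\leq C\tau^{3/2}$.
\end{lem}
\begin{proof}
Where $\rho\geq\rho_0/2$ we have $U_\pm=\tau\Gamma_\pm+O(\tau^3)$ and $L_\pm\Gamma_\pm=0$, so $\E(X)=O(\tau^2)$. Where $|s|\leq3$, the neck differs from a catenoid of size $\tau$ by $O(\tau^{3/2})$. So $\E(X)=O(\tau^{-1/2})$ there, by \eqref{eq:local}.

It remains to consider $\tau\cosh2\leq\rho\leq\rho_0$. After replacing $z$ by $-z$ for the lower sheet, and omitting subscripts, we have to estimate $\M(f+U)$, where
$$
\M(\phi):=\M_0(\phi)+\tilde F(v,\phi,\nabla\phi).
$$
Here $\M_0(\phi)=m(\nabla\phi)\cdot\nabla^2\phi$ is the minimal surface operator, $\tilde F$ is smooth, $\M(f)=0$, and the linearization of $\M$ at $f$ is $L$. Write $\M(f+U)=\M_0(U)+\mathcal{R}(U)$, where
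\begin{align*}
\mathcal{R}(U)=\ &\big(m(\nabla f+\nabla U)-m(\nabla U)\big)\cdot\nabla^2U\\
&+m(\nabla f+\nabla U)\cdot\nabla^2f+\tilde F(v,f+U,\nabla f+\nabla U).
\end{align*}
Since $\nabla f=O(\rho)$, $\mathcal{R}$ is a function of $(U,\nabla U,\rho\nabla^2U)$ with uniformly bounded derivatives, and these three arguments are $O(\tau/\rho)$. Furthermore $\mathcal{R}(0)=0$, and the linear part of $\mathcal{R}$ is $L-\Delta$. We have $(L-\Delta)\Gamma=-\Delta g$, while $L-\Delta$ applied to $\tau c(\rho/\tau)$ is $O(\tau^3/\rho^3)$ by \eqref{eq:Lpm}. So
$$
\mathcal{R}(U)=-\tau\Delta g+O(\tau^2/\rho^2).
$$
Next, up to a constant, $U=K+\tau g$, where $K:=\tau\arccosh(\rho/\tau)$ satisfies $\M_0(K)=0$. The matrix $m(p)$ is the identity up to second order in $p$. So along the segment from $K$ to $K+\tau g$, the linearization of $\M_0$ is $\Delta+O(\tau^2/\rho^2)\nabla^2+O(\tau^2/\rho^3)\nabla$. Thus
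$$
\M_0(U)=\tau\Delta g+O(\tau^3\rho^{-7/2}).
$$
Adding the last two displays gives $\rho^2\M(f+U)=O(\tau^2)+O(\tau^3\rho^{-3/2})=O(\tau^{3/2})$.
\end{proof}

\section{The Linearized Equation on $M_0$}\label{sec:linear}

Let $\LL$ be the linearized operator of $X$, as in Section \ref{subsec:inversion}. The catenoid in \eqref{eq:neck} has metric $\rho^2(ds^2+d\varphi^2)$ and $|A|^2=2\rho^{-2}\sech^2s$. The neck differs from it by $O(\rho^{3/2})$, and $F$ contributes terms of lower order with bounded coefficients to $\LL$. So on the neck
\begin{equation}\label{eq:Lneck}
\rho^2\LL=\d_s^2+\d_\varphi^2+2\sech^2s+O(\rho^{1/2}),
\end{equation}
where the last term is an operator of second order in $(s,\varphi)$ with coefficients of the indicated size. Set $\Lambda:=\log(1/\tau)$.

\begin{prop}\label{prop:linear}
If $h$ is sufficiently close to $h_0$, then every invariant function $w$ on $M_0$ with the Neumann condition satisfies
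$$
\|w\|_2\leq C\Lambda^2\|\rho^2\LL w\|_0 .
$$
In particular, $\LL$ is invertible on such functions.
\end{prop}
\begin{proof}
Schauder estimates give $\|w\|_2\leq C(\sup|w|+\|\rho^2\LL w\|_0)$. So if the inequality fails, there is a sequence $h\to h_0$, and corresponding functions $w$, with
$$
\sup|w|=1,\qquad\|w\|_2\leq C,\qquad\Lambda^2\|\rho^2\LL w\|_0\to0 .
$$
We pass to subsequences freely.

First, on compact sets away from $Z$, $w$ converges to bounded invariant solutions of the linearized Neumann problems on $I(C_{h_0})$ and $I(T_{h_0})$. The set $Z$ has codimension two, and so has zero capacity. Hence these solutions extend across $Z$, and they vanish by Proposition \ref{prop:nondeg}. Thus
\begin{equation}\label{eq:outer}
\sup_{\rho\geq\epsilon}|w|\to0\quad\text{for every }\epsilon>0 .
\end{equation}

Second, let $\overline w(s)$ be the average of $w$ with respect to $\varphi$ on the neck. By \eqref{eq:Lneck} and the Neumann condition,
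$$
\overline w''+2\sech^2s\;\overline w=q,\qquad|q|\leq C\rho^{1/2}+o(\Lambda^{-2}).
$$
The homogeneous equation has the solutions $\tanh s$ and $s\tanh s-1$. By variation of parameters,
$$
\overline w(s)=c_1\tanh s+c_2(s\tanh s-1)+\int_0^sG(s,t)\,q(t)\,dt,
$$
where $G(s,t)=(s-t)\tanh s\tanh t+\tanh s-\tanh t$. We have $|G|\leq2|s-t|$, $|s|\leq C\Lambda$, and $\rho=\tau\cosh s$. So the integral is bounded by $C\rho^{1/2}+o(1)$.

Fix a small $\epsilon>0$, and define $s_\epsilon>0$ by $\tau\cosh s_\epsilon=\epsilon$. By \eqref{eq:outer}, $\overline w(\pm s_\epsilon)\to0$. One of the two homogeneous terms is odd and the other is even. So each is bounded by $C\epsilon^{1/2}+o(1)$ at $s_\epsilon$. Since $s_\epsilon\to\infty$, each attains its largest absolute value on $[-s_\epsilon,s_\epsilon]$ at the end points. Hence $|\overline w|\leq C\epsilon^{1/2}+o(1)$ on that interval. As $\epsilon$ is arbitrary, \eqref{eq:outer} yields $\sup|\overline w|\to0$.

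Third, by \eqref{eq:outer}, the points where $|w|=1$ lie on the neck and have $\rho\to0$. Translate $s$ so that one of these points has $s=0$. In the limit we obtain a bounded nonzero solution of
$$
w_{ss}+w_{\varphi\varphi}+W(s)\,w=0\quad\text{on }\R\times[-\pi/2,\pi/2],
$$
where $W$ is either zero or a translate of $2\sech^2s$. This solution is even in $\varphi$, satisfies the Neumann condition, and has average zero for every $s$. So its Fourier series involves only the terms $w_j(s)\cos2j\varphi$ with $j\geq1$. Then $w_j''=(4j^2-W)w_j$, and $4j^2-W\geq2$. Thus $(w_j^2)''\geq4w_j^2$, which forces the bounded function $w_j$ to vanish. This contradiction proves the inequality. Invertibility follows because $\LL$ has index zero.
\end{proof}

\section{Perturbing $M_0$ to Constant Mean Curvature}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For invariant $w$ with the Neumann condition, write
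$$
\E(X+w\nu)=\E(X)-\LL w+Q(w).
$$
Take a patch of unit size in $(s,\varphi)$, on which $\rho$ is comparable to some $\rho_1\geq\tau$, and dilate it by $1/\rho_1$. The dilated patches have uniformly bounded geometry of every order. On them, $\rho_1\E(X+w\nu)$ is a smooth function of the $2$-jet of $w/\rho_1$, with uniformly bounded derivatives, as long as $\|w\|_2/\tau$ is small. The same holds away from the neck with $\rho_1=1$. So for such $w$ and $\tilde w$,
\begin{equation}\label{eq:Q}
\big\|\rho^2\big(Q(w)-Q(\tilde w)\big)\big\|_0\leq C\tau^{-1}\big(\|w\|_2+\|\tilde w\|_2\big)\|w-\tilde w\|_2 .
\end{equation}
Consider the map $w\mapsto\LL^{-1}(\E(X)+Q(w))$ on the ball $\|w\|_2\leq\tau^{5/4}$. By Lemma \ref{lem:error}, Proposition \ref{prop:linear}, and \eqref{eq:Q}, its values have norm at most $C\Lambda^2\tau^{3/2}$, and its Lipschitz constant is at most $C\Lambda^2\tau^{1/4}$. So it has a fixed point $w$ when $h$ is close to $h_0$. Then $Y:=X+w\nu$ is an immersion with $\E(Y)=0$. It meets $\d\R^{n+1}_+$ orthogonally by Lemma \ref{lem:admissible}, and its image is smooth by elliptic regularity.

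Next we check that $Y$ is an embedding when $h$ is close to $h_0$. Suppose not. Then along a sequence $h\to h_0$ there are pairs of distinct points with the same image. Away from $Z$, $Y$ converges in $\C^1$ to $I(C_{h_0})$ and $I(T_{h_0})$, which are embedded and meet only along $Z$. So both points lie on the neck, with $\rho\to0$. Their values of $\rho$ differ by at most $2\tau^{5/4}$.

If $\rho/\tau$ stays bounded, dilate by $1/\tau$. The neck then converges in $\C^1$, on compact sets, to an embedded half-catenoid, which is a contradiction. So we may suppose that $\rho/\tau\to\infty$. Near the two points, each of the halves $s>0$ and $s<0$ of $Y$ is a graph over $v$ with small slope. So the points lie on different halves. But by \eqref{eq:gap},
$$
E_+-E_-\geq\tau(g_++g_-)\geq-C\tau\rho^{1/2}.
$$
Hence the heights of the two halves differ by at least
$$
2\tau\arccosh(\rho/\tau)-C\tau\rho^{1/2}-C\tau^{5/4}>0,
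$$
again a contradiction.

The limits which occur in this argument are the two pieces, the half-catenoid, and, after dilation by $1/\rho$ in the last case, a horizontal half-plane. Each of them meets $\d\R^{n+1}_+$ transversally and only along its boundary. So $Y$ maps the interior of $M_0$ into the open half-space.

Thus $M:=I(Y(M_0))$ is an embedded hypersurface of $B^{n+1}$ with free boundary and constant mean curvature $H(h)$. It is a disk by Lemma \ref{lem:disk}. It is not umbilical when $h$ is close to $h_0$, because part of it converges in $\C^2$ to an open subset of $T_{h_0}$, which has principal curvatures $a>0$ and $-b<0$. Finally, by \eqref{eq:Hprime}, the values $H(h)$ fill an open interval with end point $n\tan\theta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
Fix one of the solutions $w$ found above. By Proposition \ref{prop:linear} and \eqref{eq:Q}, the derivative of $\tilde w\mapsto\E(X+\tilde w\nu)$ at $w$ is invertible on invariant functions with the Neumann condition. For any invariant $\tilde w$ near $w$, the immersion $X+\tilde w\nu$ maps $\d M_0$ into $\d\R^{n+1}_+$. The cosine of its contact angle is $\d_\eta\tilde w$ times a nonvanishing factor. So the map which assigns to $\tilde w$ the pair consisting of $\E$ and this cosine has an invertible derivative at $w$, from invariant functions in $\C^{2,1/2}(M_0)$ to those in $\C^{0,1/2}(M_0)\times\C^{1,1/2}(\d M_0)$.

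After rescaling, a small geodesic ball in $\S^{n+1}$ or $\mathbf{H}^{n+1}$ is $B^{n+1}$ with the metric $(1+\epsilon|x|^2)^{-2}\langle\cdot,\cdot\rangle$, where $|\epsilon|$ is small. Passing to this metric only perturbs the invariant factor $\lambda$ in \eqref{eq:E}, and does not affect angles or umbilics. The implicit function theorem now yields the desired disks for all small $|\epsilon|$ and all contact angles near $\pi/2$.
\end{proof}

\end{document}
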